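\documentclass[aps,prd,preprint,amsfonts,amssymb,amsmath,nofootinbib]{revtex4-1}
\usepackage[colorlinks,linkcolor=magenta,citecolor=blue]{hyperref}

\begin{document}

\title{Asymptotically flat black holes with connection hair in $f(Q)$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In $f(Q)$ gravity, the flat and torsion-free connection is a dynamical field that may give hair to a black hole.
We study static and spherically symmetric vacuum solutions, without perturbative or numerical approximation, for every analytic model $f(Q)=Q+\alpha Q^{n}+\cdots$ with $\alpha\neq0$ and $n\geq2$.
We prove that each model has a three-parameter family of asymptotically flat non-Schwarzschild black holes, whose metric and connection are smooth across the future horizon.
We also prove a sharp no-hair theorem for connections under which the static Killing vector is parallel:
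a black hole is either Schwarzschild or deviates from it at large radius by a term proportional to $r^{-(3n-2)/(n+1)}$, which is $r^{-4/3}$ in the quadratic model.
The constructed solutions obey the Penrose inequality if $f_{QQ}<0$.
If $f_{QQ}>0$, they violate it, and their mass is unbounded below.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec: introduction}

The accelerated expansion of the Universe~\cite{Riess} has motivated many extensions of general relativity (GR).
One route starts from symmetric teleparallel general relativity (STGR)~\cite{Nester,BHK}, which reproduces the Einstein equations from the nonmetricity scalar $Q$ of a flat and torsion-free connection.
Replacing $Q$ in the action by a function of it defines $f(Q)$ gravity~\cite{BHK,Review}.
The connection drops out of the field equations of STGR, but not out of those of a nonlinear model.
It is therefore natural to ask whether the Schwarzschild black hole remains unique.

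Wang, Chen, and Katsuragawa~\cite{WCK} examined this problem with the connection set to zero in polar coordinates.
They showed that either $f$ is linear or $Q$ is constant, and they obtained Schwarzschild-like vacuum solutions in the latter case (see also Ref.~\cite{Calza}).
Those solutions require $f=f_{Q}=0$ and are not asymptotically flat.
If the connection shares the symmetries of the metric, the Schwarzschild solution is recovered in nonlinear models~\cite{Zhao,Lin,DFHK}.
D'Ambrosio, Fell, Heisenberg, and Kuhn~\cite{DFHK} classified these connections and found connection hair for $f=Q+\alpha Q^{2}$ in a perturbative expansion in $\alpha$.
Exact solutions with nonconstant $Q$ are known for pure powers $f\propto Q^{m}$~\cite{DFHK,Dimakis}, which do not reduce to STGR at small $Q$.

Other results restrict the possible hair.
Bahamonde \textit{et al.}~\cite{Bahamonde} derived no-hair conditions in scalar-nonmetricity theories and showed that a constant $g_{tt}g_{rr}$ leads back to GR (see also Ref.~\cite{Zhang}).
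Heisenberg and Pastor-Marcos~\cite{HPM} found that expansions in powers of $1/r$ return only GR solutions, and they suggested that other solutions must have a more intricate asymptotic structure.
Asymptotically flat stars have been computed numerically on a branch where the conserved charge of the connection vanishes~\cite{Otoniel}.
To our knowledge, it has remained open whether a model that reduces to STGR at small $Q$ has an asymptotically flat non-Schwarzschild black hole with a regular horizon.

In this work, we show that every nonlinear analytic model of this kind has a three-parameter family of such black holes.
We also determine the decay rate of the hair and prove that any faster decay forces the Schwarzschild metric.
For $f=Q+\alpha Q^{2}$, with either sign of $\alpha$, the result is
\begin{align}
Q\sim-\frac{8\gamma_{\infty}}{3\,r^{5/3}}\,,\qquad
-g_{tt}=1-\frac{2M}{r}-\frac{16\alpha\gamma_{\infty}^{2}}{r^{4/3}}+o(r^{-4/3})\,,
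\label{quadratic}
\end{align}
where the constant $\gamma_{\infty}\neq0$ measures the hair.

Section~\ref{Sec: fQ} fixes our conventions and the class of models.
In Sec.~\ref{Sec: SSS}, we reduce the field equations to a first-order system containing a conserved charge $K$.
The case $K=0$ is treated in Sec.~\ref{Sec: K0}.
In Sec.~\ref{Sec: K}, we turn to $K\neq0$ and establish the asymptotic behavior, the existence of the black holes, and the properties of their horizon and mass.
We conclude in Sec.~\ref{Sec: Conclusion}.

\section{$f(Q)$ gravity}\label{Sec: fQ}

The fields are a metric $g_{\mu\nu}$ and a connection $\Gamma^{\lambda}{}_{\mu\nu}$ without curvature or torsion.
The nonmetricity is $Q_{\alpha\mu\nu}\equiv\nabla_{\alpha}g_{\mu\nu}$, with traces $Q_{\alpha}\equiv Q_{\alpha}{}^{\mu}{}_{\mu}$ and $\tilde{Q}_{\alpha}\equiv Q^{\mu}{}_{\alpha\mu}$, and its conjugate is
\begin{align}
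P^{\alpha}{}_{\mu\nu}=-\frac14Q^{\alpha}{}_{\mu\nu}+\frac12Q_{(\mu}{}^{\alpha}{}_{\nu)}
+\frac14\left(Q^{\alpha}-\tilde{Q}^{\alpha}\right)g_{\mu\nu}-\frac14\delta^{\alpha}_{(\mu}Q_{\nu)}\,.
\end{align}
We define $Q\equiv Q_{\alpha\mu\nu}P^{\alpha\mu\nu}$, which equals the Ricci scalar of the metric up to a divergence.\footnote{
This is the convention of Refs.~\cite{DFHK,Bahamonde}.
Reference~\cite{WCK} uses the opposite sign, and our $f(Q)$ corresponds to $-f(-Q)$ there.}
For calculations, it is convenient to use the difference between the Levi-Civita connection and $\Gamma^{\lambda}{}_{\mu\nu}$,
\begin{align}
\Delta^{\lambda}{}_{\mu\nu}\equiv\left\{{}^{\lambda}_{\ \mu\nu}\right\}-\Gamma^{\lambda}{}_{\mu\nu}\,,\qquad
d_{\mu}\equiv\Delta^{\nu}{}_{\nu\mu}\,,\qquad
e^{\lambda}\equiv g^{\mu\nu}\Delta^{\lambda}{}_{\mu\nu}\,.
\end{align}
Since $Q_{\alpha\mu\nu}=2\Delta_{(\mu\nu)\alpha}$, we have
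\begin{align}
2P^{\alpha}{}_{\mu\nu}&=\Delta^{\alpha}{}_{\mu\nu}+\frac12\left(d^{\alpha}-e^{\alpha}\right)g_{\mu\nu}-\delta^{\alpha}_{(\mu}d_{\nu)}\,,
\label{P-Delta}\\
Q&=g^{\mu\nu}\Delta^{\alpha}{}_{\beta\mu}\Delta^{\beta}{}_{\alpha\nu}-d_{\alpha}e^{\alpha}\,.
\label{Q-Delta}
\end{align}

The vacuum action is $S=\frac12\int d^{4}x\sqrt{-g}\,f(Q)$.
With $F\equiv f_{Q}$ and $U\equiv Qf_{Q}-f$, the metric equation reads~\cite{Zhao,DFHK}
\begin{align}
E_{\mu\nu}\equiv FG_{\mu\nu}+\frac12Ug_{\mu\nu}+2P^{\alpha}{}_{\mu\nu}\partial_{\alpha}F=0\,,
\label{eom}
\end{align}
where $G_{\mu\nu}$ is the Einstein tensor of the metric.
The connection equation is $\nabla_{\mu}\nabla_{\nu}(\sqrt{-g}FP^{\mu\nu}{}_{\alpha})=0$.
By diffeomorphism invariance, its left-hand side is proportional to the Levi-Civita divergence of $E_{\mu\nu}$~\cite{Review,HPM}.
It is thus enough to solve all components of Eq.~\eqref{eom}.

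Throughout the paper, $Q$ takes values in an open interval containing $0$ on which $f$ is real analytic and $f_{Q}>0$, and
\begin{align}
f(Q)=Q+\alpha Q^{n}+O(Q^{n+1})\,,\qquad\alpha\neq0\,,\quad n\geq2\,.
\label{model}
\end{align}
Up to normalization, this covers every nonlinear analytic model with $f(0)=0$ and $f_{Q}(0)\neq0$.
As $Q\to0$,
\begin{align}
F-1\sim n\alpha Q^{n-1}\,,\qquad U\sim(n-1)\alpha Q^{n}\,,
\label{smallQ}
\end{align}
where $\sim$ always means that the ratio of the two sides tends to $1$.

\section{Static and Spherically Symmetric Geometry with a Dynamical Connection}\label{Sec: SSS}

We write the metric as
\begin{align}
ds^{2}=-A(r)dt^{2}+\frac{dr^{2}}{B(r)}+r^{2}d\Omega^{2}\,,\qquad A=N^{2}B\,,\quad N>0\,,
\label{metric}
\end{align}
and require the connection to have the same symmetries.
Then $c\equiv\Gamma^{\theta}{}_{t\theta}$ and $k\equiv\Gamma^{t}{}_{tt}+\Gamma^{r}{}_{tr}$ are constants~\cite{DFHK}.
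Because $g^{\theta\theta}Q_{t\theta\theta}=-2c$ and $Q_{t}=-2(k+2c)$, the nonmetricity cannot decay at infinity unless $c=k=0$, and we assume this from now on.
The general connection with $c=k=0$ contains two functions, $\gamma(r)\neq0$ and $\beta(r)$~\cite{DFHK,Dimakis}:
\begin{align}
\Gamma^{r}{}_{\theta\theta}=-\gamma\,,\quad
\Gamma^{\theta}{}_{r\theta}=\Gamma^{\phi}{}_{r\phi}=\frac1\gamma\,,\quad
\Gamma^{r}{}_{rr}=\frac{1-\gamma'}{\gamma}\,,\quad
\Gamma^{t}{}_{\theta\theta}=\beta\,,\quad
\Gamma^{t}{}_{rr}=\frac{\beta'}{\gamma}-\frac{\beta}{\gamma^{2}}\,.
\label{connection}
\end{align}
A prime stands for $d/dr$.
The other nonzero components are $\Gamma^{a}{}_{\phi\phi}=\Gamma^{a}{}_{\theta\theta}\sin^{2}\theta$ for $a=t,r$, and the Christoffel symbols of the unit sphere.
These are exactly the invariant connections under which $\partial_{t}$ is parallel.
The coincident gauge is realized by the coordinates $\xi^{0}=t+\int\beta\,dr/\gamma$ and $\xi^{i}=\hat{x}^{i}\exp\int dr/\gamma$, where $\hat{x}^{i}(\theta,\phi)$ is the unit radial vector.

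To describe a horizon, we use the advanced time $v=t+\int dr/(NB)$, in which
\begin{align}
ds^{2}=-N^{2}B\,dv^{2}+2N\,dv\,dr+r^{2}d\Omega^{2}\,.
\label{EF}
\end{align}
The expression for $\xi^{0}$ shows that the connection keeps the form~\eqref{connection}, with $t$ replaced by $v$ and $\beta$ by $\tilde\beta=\beta-\gamma/(NB)$.
Hence both fields are smooth across the future horizon precisely when $N>0$, $B$, $\gamma\neq0$, and $\tilde\beta$ are smooth there.\footnote{
Regularity on a bifurcation sphere cannot be required, even for the Schwarzschild metric.
Flatness implies $\Gamma^{a}{}_{\theta\theta}\Gamma^{\theta}{}_{a\theta}=-1$, summed over $a=t,r$~\cite{DFHK}.
The two factors are a vector and a covector invariant under the Killing flow, so they would vanish on that sphere.}
By a \textit{black hole} we mean a solution that is smooth in the chart~\eqref{EF} on a neighborhood of $r\geq r_{+}$, where $r_{+}>0$ is the largest zero of $B$, and that is asymptotically flat in the sense
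\begin{align}
N\to1\,,\qquad B\to1\,,\qquad Q\to0\qquad(r\to\infty)\,.
\label{AF}
\end{align}
No rate of convergence is assumed.

We now derive the field equations where $B\neq0$.
They extend to isolated zeros of $B$ by continuity.
Let $s\equiv r/\gamma$, $h\equiv A'/(2A)$, $\lambda\equiv F'/F$, and
\begin{align}
X\equiv(\gamma-r)(1-sB)\,,\qquad Y\equiv X+r(1-B)\,,\qquad Z\equiv\gamma-rsB\,.
\label{XYZ}
\end{align}
These combinations satisfy $Z-Y=2rB(1-s)$ and
\begin{align}
Z+(2X-Y)=2(\gamma-r)\,,\qquad Z-(2X-Y)=2r(1-sB)\,,
\label{ident}
\end{align}
whose product gives
\begin{align}
Z^{2}=(2X-Y)^{2}+4rX\,.
\label{Z2}
\end{align}
From Eqs.~\eqref{metric} and~\eqref{connection}, we find
\begin{gather}
\Delta^{t}{}_{tr}=h\,,\quad\Delta^{r}{}_{tt}=ABh\,,\quad
\Delta^{r}{}_{rr}=\frac{N'}{N}-h+\frac{\gamma'-1}{\gamma}\,,\quad
\Delta^{r}{}_{\theta\theta}=\gamma-rB\,,\quad\Delta^{\theta}{}_{r\theta}=\frac{1-s}{r}\,,\nonumber\\
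d_{r}=h+\Delta^{r}{}_{rr}+\frac{2(1-s)}{r}\,,\qquad
e^{r}=B\left(\Delta^{r}{}_{rr}-h\right)+\frac{2(\gamma-rB)}{r^{2}}\,,
\end{gather}
and the other components of $d_{\mu}$ vanish.
The function $\beta$ enters only $\Delta^{t}{}_{rr}$, $\Delta^{t}{}_{\theta\theta}$, and $\Delta^{t}{}_{\phi\phi}$, which contribute neither to $Q$ nor to $P^{r}{}_{\mu\nu}$.
It is therefore arbitrary.
We choose it so that $\tilde\beta=0$ near the zeros of $B$ and $\beta=0$ at large $r$.

Equations~\eqref{P-Delta} and~\eqref{Q-Delta} give a diagonal $P^{r}{}_{\mu\nu}$, with
\begin{align}
2P^{rt}{}_{t}=-\frac{Y}{r^{2}}\,,\qquad2P^{rr}{}_{r}=-\frac{Z}{r^{2}}\,,\qquad
2P^{r\theta}{}_{\theta}=Bh+\frac{B(1-s)}{r}\,,
\end{align}
and
\begin{align}
\frac{r^{2}Q}{2}=B(1-s)^{2}+2rBh(1-s)-Z\left(\frac{N'}{N}+\frac{\gamma'-1}{\gamma}\right)=-X'-Y\frac{N'}{N}\,.
\label{Q}
\end{align}
Using $r^{2}G^{t}{}_{t}=(rB)'-1$ and $r^{2}G^{r}{}_{r}=2rBh+B-1=(rA)'/N^{2}-1$, the $tt$ and $rr$ components of Eq.~\eqref{eom} become
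\begin{align}
F\left[(rB)'-1\right]&=F'Y-\frac{r^{2}U}{2}\,,
\label{tt}\\
F\left[\frac{(rA)'}{N^{2}}-1\right]&=F'Z-\frac{r^{2}U}{2}\equiv H\,.
\label{rr}
\end{align}
Their difference is $N'/N=(1-s)\lambda$, and Eq.~\eqref{tt} can also be written as
\begin{align}
\left[Fr(B-1)\right]'=F'X-\frac{r^{2}U}{2}\,.
\label{massfn}
\end{align}

For the angular component, we use the contracted Bianchi identity
$2rG^{\theta}{}_{\theta}=(r^{2}G^{r}{}_{r})'+r^{2}h(G^{r}{}_{r}-G^{t}{}_{t})$.
Inserting $r^{2}G^{r}{}_{r}=H/F$, $G^{r}{}_{r}-G^{t}{}_{t}=2B(1-s)\lambda/r$, and $2rBh=1-B+H/F$, we obtain
\begin{align}
2rNE^{\theta}{}_{\theta}=(NH)'+N\left[(2-s-sB)F'+rU\right]\,.
\label{thth}
\end{align}
The same substitutions turn the first form of Eq.~\eqref{Q} into
\begin{align}
\frac{Z}{\gamma}\gamma'=2-s-sB-\frac{r^{2}Q}{2}-(1-s)\frac{r^{2}U}{2F}\,.
\label{gamma}
\end{align}
We differentiate $NH=(N\gamma ZF')/\gamma-Nr^{2}U/2$ with the help of Eq.~\eqref{gamma} and $U'=QF'$.
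Equation~\eqref{thth} then reduces to $2rN\gamma E^{\theta}{}_{\theta}=(N\gamma ZF')'$.

Consequently, the field equations together with the definition of $Q$ are equivalent to
\begin{subequations}\label{sys}
\begin{align}
N'&=(1-s)\lambda N\,,\label{sys-N}\\
X'&=-\frac{r^{2}Q}{2}-(1-s)\lambda Y\,,\label{sys-X}\\
(NFY)'&=-\frac{Nr^{2}f}{2}\,,\label{sys-Y}\\
N\gamma ZF'&=K\,,\label{sys-K}
\end{align}
\end{subequations}
where $K$ is a constant.
Equation~\eqref{sys-Y} is Eq.~\eqref{tt} with $(rB)'-1=X'-Y'$, after Eqs.~\eqref{sys-N} and~\eqref{sys-X} are used.
The first integral~\eqref{sys-K} was obtained as a Noether charge by Dimakis \textit{et al.}~\cite{Dimakis}, and it also appears in Ref.~\cite{Otoniel}.
It divides the solutions into the two cases $K=0$ and $K\neq0$.

\section{Constant Nonmetricity Scalar: $K=0$}\label{Sec: K0}

For $K=0$, we have $ZF'=0$.
At the horizon $Z=\gamma\neq0$, so $F$ is constant on a maximal interval $[r_{+},r_{1})$ with $r_{1}>r_{+}$.
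Since $f_{Q}$ is analytic and not constant, $Q$ is constant there as well.
By Eqs.~\eqref{sys} and~\eqref{Z2}, $X$, $Y$, and $Z^{2}$ are polynomials in $r$ on this interval, and $Z^{2}$ is not the zero polynomial.

If $r_{1}$ were finite, the smooth function $Z^{2}$ would have a nonzero Taylor series at $r_{1}$.
Then $Z\neq0$, and hence $F'=0$, in a punctured neighborhood of $r_{1}$, which contradicts maximality.
Thus $Q$ is constant on the whole exterior, and Eq.~\eqref{AF} gives $Q=0$ and $N=1$.
It follows that $X$ and $Y$ are constants and
\begin{align}
A=B=1-\frac{2M}{r}\,,\qquad2M=Y-X\,.
\end{align}
Therefore, a black hole with $K=0$ has the Schwarzschild exterior.

Conversely, for any constant $X>0$, the function
\begin{align}
\gamma=r+\frac12\left[X-2M+\sqrt{(X-2M)^{2}+4rX}\right]
\end{align}
completes the Schwarzschild metric to a solution with $Q=0$ that is regular on the future horizon.

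\section{Nonconstant Nonmetricity Scalar: $K\neq0$}\label{Sec: K}

In this section, $C$ denotes a positive constant, independent of $r$, whose value may change from line to line.

\subsection{Asymptotic behavior}\label{Sec: asymptotic}

Consider any black hole with $K\neq0$.
By Eq.~\eqref{sys-K}, neither $F'$ nor $Z$ vanishes.
Hence $\gamma Z=\gamma^{2}-r^{2}B$, which is positive at the horizon, is positive everywhere.
Moreover, $Q$ is strictly monotonic and tends to zero.
We can thus write $Q=-\sigma q$, with a fixed sign $\sigma=\pm1$ and a positive decreasing function $q$.

Choose $r_{0}$ such that $1/2<B<2$ for $r\geq r_{0}$.
There $s^{2}B<1$ implies that $s$ is bounded, so that
\begin{align}
Y=\gamma+O(r)\,,\qquad Z=\gamma+O(r)\,.
\label{YZ}
\end{align}
In terms of
\begin{align}
I(r)\equiv r_{0}+\frac12\int_{r_{0}}^{r}x^{2}q(x)\,dx\,,
\end{align}
Eqs.~\eqref{sys-Y} and~\eqref{sys-K} give
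\begin{align}
(NFY)'\sim\sigma I'\,,\qquad|F-1|=|K|\int_{r}^{\infty}\frac{dx}{N\gamma Z}\,.
\label{two}
\end{align}

First, we show that $I$ grows faster than $r$.
The first relation in Eq.~\eqref{two} and Eq.~\eqref{YZ} imply $\gamma Z\leq C(r+I)^{2}$.
Since $q$ decreases, $r^{3}q\leq CI$ for $r\geq2r_{0}$, and therefore $I(2r)\leq I(r)+\frac76r^{3}q(r)\leq CI(r)$.
We keep only the range $[r,2r]$ of the integral in Eq.~\eqref{two} and use $|F-1|\leq Cq$.
For large $r$, this yields successively
\begin{align}
q\geq\frac{r}{C(r+I)^{2}}\,,\qquad
\left[(r+I)^{3}\right]'\geq\frac{r^{3}}{C}\,,\qquad
r+I\geq\frac{r^{4/3}}{C}\,.
\label{growth}
\end{align}
Thus $I/r\to\infty$, and Eqs.~\eqref{YZ} and~\eqref{two} show that $Y\sim\gamma\sim Z\sim\sigma I$.

Next, let $J(r)\equiv\int_{r}^{\infty}dx/I^{2}$ and $\nu\equiv1/(n-1)$.
Equations~\eqref{smallQ} and~\eqref{two} give $n|\alpha|q^{n-1}\sim|K|J$.
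We obtain a system of Emden-Fowler type,
\begin{align}
I'=w(r)\,r^{2}J^{\nu}\,,\qquad J'=-\frac{1}{I^{2}}\,,\qquad J(\infty)=0\,,
\label{Emden}
\end{align}
where $w(r)\to w_{0}\equiv\frac12\left(|K|/n|\alpha|\right)^{\nu}$.
For constant $w$, it has the solution
\begin{align}
I=ar^{p}\,,\qquad J=\frac{r^{1-2p}}{(2p-1)a^{2}}\,,\qquad p\equiv\frac{3n-2}{n+1}\,,
\label{power}
\end{align}
with $a>0$ determined by $pa\left[(2p-1)a^{2}\right]^{\nu}=w$.
Note that $4/3\leq p<3$.

To prove that the actual solution approaches this power law, take constants $0<w_{-}<w_{0}<w_{+}$.
Let $(I_{\pm},J_{\pm})$ be the corresponding solutions~\eqref{power}, with coefficients $a_{\pm}$.
In the region of large $r$ where $w_{-}<w(r)<w_{+}$, we claim that
\begin{align}
I\geq I_{-}\ \Rightarrow\ J\leq J_{-}\,,\qquad\quad
I\leq I_{+}\ \Rightarrow\ J\geq J_{+}\,.
\label{compare}
\end{align}
Suppose that $I\geq I_{-}$ and $J>J_{-}$ at some radius.
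As long as $J>J_{-}$, we have $I'>I_{-}'$.
Hence $I\geq I_{-}$ persists, and $(J-J_{-})'=I_{-}^{-2}-I^{-2}\geq0$.
The positive difference $J-J_{-}$ then never decreases, although both terms tend to zero.
This contradiction proves the first implication, and the second follows by reversing the inequalities.

Wherever $I-(w_{+}/w_{-})I_{-}$ is positive, Eq.~\eqref{compare} gives $I'\leq w_{+}r^{2}J_{-}^{\nu}=(w_{+}/w_{-})I_{-}'$.
This difference is therefore bounded above.
In the same way, $(w_{-}/w_{+})I_{+}-I$ is bounded above.
Hence
\begin{align}
\frac{w_{-}}{w_{+}}a_{+}\leq\liminf_{r\to\infty}\frac{I}{r^{p}}\leq\limsup_{r\to\infty}\frac{I}{r^{p}}\leq\frac{w_{+}}{w_{-}}a_{-}\,.
\end{align}
Letting $w_{\pm}\to w_{0}$, we conclude that $I\sim a_{0}r^{p}$, where $a_{0}$ corresponds to $w_{0}$.
The behavior of $J$ follows by integration, and that of $q=2I'/r^{2}$ from Eq.~\eqref{Emden}.
With $\gamma_{\infty}\equiv\sigma a_{0}$, we find
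\begin{align}
\gamma\sim\gamma_{\infty}r^{p}\,,\qquad
Q\sim-\frac{2p\gamma_{\infty}}{r^{5/(n+1)}}\,,\qquad
F-1\sim-\frac{Kr^{1-2p}}{(2p-1)\gamma_{\infty}^{2}}\,,
\label{tail}
\end{align}
and Eq.~\eqref{smallQ} relates the amplitude to the charge,
\begin{align}
K=-n\alpha(2p-1)(-2p)^{n-1}\gamma_{\infty}^{\,n+1}\,.
\label{charge}
\end{align}

Finally, we determine the metric.
The two terms on the right-hand side of Eq.~\eqref{tt} behave as
\begin{align}
F'Y\sim\frac{K}{\gamma_{\infty}r^{p}}\,,\qquad
\frac{r^{2}U}{2}\sim\frac{n-1}{2n}r^{2}Q(F-1)\sim\frac{3n-2}{5n}\,\frac{K}{\gamma_{\infty}r^{p}}\,.
\end{align}
They are integrable and do not cancel.
Thus $r(1-B)$ has a finite limit $2M$, where $M$ is the Arnowitt-Deser-Misner (ADM) mass.
In addition, Eq.~\eqref{sys-N} gives $N-1\sim F-1=o(r^{-p})$.
Therefore, both $A$ and $B$ have the expansion
\begin{align}
1-\frac{2M}{r}-\frac{b}{r^{p}}+o(r^{-p})\,,\qquad
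b=\frac{2(n+1)^{2}}{5n(2n-3)}\,\frac{K}{\gamma_{\infty}}\neq0\,.
\label{metric-tail}
\end{align}
For $n=2$, we have $K=80\alpha\gamma_{\infty}^{3}/9$ and $b=16\alpha\gamma_{\infty}^{2}$, which gives Eq.~\eqref{quadratic}.

Together with Sec.~\ref{Sec: K0}, this proves the following no-hair theorem.
\textit{A black hole of the model~\eqref{model} with the connection~\eqref{connection} either has the Schwarzschild exterior with $Q=0$, or obeys Eqs.~\eqref{tail}--\eqref{metric-tail} with $\gamma_{\infty}\neq0$.
In particular, it is Schwarzschild if $Q=o(r^{-5/(n+1)})$ or if $-g_{tt}=1-2M/r+o(r^{-p})$.}

For $K\neq0$, Eq.~\eqref{gamma} also gives $\gamma'/\gamma\sim p/r$.
The largest components of $\Delta^{\lambda}{}_{\mu\nu}$ in the static orthonormal frame then come from $\Delta^{r}{}_{\theta\theta}$ and $\Delta^{r}{}_{\phi\phi}$ and scale as $r^{p-2}$.
The whole nonmetricity tensor thus decays for $n=2$ and $n=3$.
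For $n\geq4$, these components do not decay, although Eq.~\eqref{AF} holds.

\subsection{Existence of black hole solutions}\label{Sec: existence}

We next show that the second alternative occurs in every model.
We use topological shooting from the horizon, a method familiar from the Einstein-Yang-Mills black holes~\cite{SWY}.

By Eq.~\eqref{model}, there is an interval $(Q_{*},0)$ on which $f_{Q}>0$ and $f_{QQ}$ has a fixed sign $\eta=\pm1$.
For $f=Q+\alpha Q^{2}$, $\eta$ is the sign of $\alpha$, and we may take $Q_{*}=-1/(2\alpha)$ if $\alpha>0$ and $Q_{*}=-\infty$ if $\alpha<0$.
We regard $(Q,N,X,Y)$ as the unknowns in the domain
\begin{align}
Q_{*}<Q<0\,,\qquad N>0\,,\qquad X>0\,.
\label{domain}
\end{align}
We define $B=1+(X-Y)/r$, take $Z$ to be the positive root of Eq.~\eqref{Z2}, and define $\gamma$ by the first relation in Eq.~\eqref{ident}.
Then $\gamma(\gamma-Z)=r^{2}B$, from which Eq.~\eqref{XYZ} is recovered.
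Since $Z>|2X-Y|$, Eq.~\eqref{ident} implies
\begin{align}
0<s<1\,,\qquad sB<1\,,\qquad Z=(\gamma-r)+r(1-sB)\,.
\label{region}
\end{align}
Equations~\eqref{sys} thus form a smooth system of ordinary differential equations on the domain~\eqref{domain}, including the points where $B=0$.
We also have
\begin{align}
\gamma Z\geq2r^{3/2}X^{1/2}\,,\qquad\gamma Z\geq rX\,,\qquad(1-s)Y\leq2X\,.
\label{algebraic}
\end{align}
The first inequality follows from Eq.~\eqref{Z2} and $\gamma>r$, and the second from $Z>r(1-sB)$.
For the third, Eq.~\eqref{ident} gives $Y<2X+r(1-sB)$, so that $(1-s)Y<2(1-s)X+sX$.

Choose any three numbers
\begin{align}
r_{h}>0\,,\qquad\gamma_{h}>r_{h}\,,\qquad Q_{*}<Q_{h}<0\,,
\label{data}
\end{align}
and impose $(Q,N,X,Y)=(Q_{h},1,\gamma_{h}-r_{h},\gamma_{h})$ at $r=r_{h}$.
Then $B=0$ and $\gamma=Z=\gamma_{h}$ there.
We set $K=\eta\kappa$, where $\kappa>0$ is the shooting parameter.
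The solution exists slightly inside $r_{h}$, and we let $[r_{h},R)$ be its maximal outward interval of existence in the domain~\eqref{domain}.

First, we derive bounds that do not depend on $\kappa$.
Equation~\eqref{sys-K} gives $Q'>0$, so $F$ moves monotonically from $F_{h}\equiv f_{Q}(Q_{h})$ toward $1$.
With $L\equiv\max(F_{h},1/F_{h})$, it follows that
\begin{align}
\int_{r_{h}}^{R}|\lambda|\,dr\leq\ln L\,,\qquad L^{-1}\leq F,\,N\leq L\,,\qquad0<-f\leq L|Q|\,.
\end{align}
Equation~\eqref{sys-Y} shows that $Y$ stays positive.
Equations~\eqref{sys-X} and~\eqref{algebraic} then give $\left|X'-r^{2}|Q|/2\right|\leq2|\lambda|X$.
Integrating this inequality and Eq.~\eqref{sys-Y}, we obtain
\begin{align}
L^{-2}W\leq X\leq L^{2}W\,,\qquad0<Y\leq L^{4}(W+r_{h})\,,
\label{bounds}
\end{align}
where
\begin{align}
W(r)\equiv\gamma_{h}-r_{h}+\frac12\int_{r_{h}}^{r}x^{2}|Q|\,dx\,,\qquad
\gamma_{h}-r_{h}\leq W\leq\gamma_{h}+\frac{|Q_{h}|}{6}r^{3}\,.
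\end{align}
Hence the solution can neither diverge nor reach $X=0$ or $N=0$ at a finite radius.
If $R$ is finite, then necessarily $Q\to0$ as $r\to R$.

Equations~\eqref{Z2} and~\eqref{bounds} give $\gamma-r\leq Z\leq C(r+W)$.
Combining this with Eqs.~\eqref{sys-K} and~\eqref{algebraic}, we find
\begin{align}
\frac{\kappa}{C(r+W)^{2}}\leq|F'|\leq\frac{C\kappa}{r^{3/2}W^{1/2}}\,,
\label{Fprime}
\end{align}
and in particular
\begin{align}
C_{1}\kappa\,r^{-6}\leq|F'|\leq C_{2}\kappa\,r^{-3/2}\,.
\label{Fprime2}
\end{align}
The positive constants here are independent of $\kappa$.
They can also be chosen uniformly as $Q_{h}\to0$, with $(r_{h},\gamma_{h})$ in a compact subset of the range~\eqref{data}.

Next, we select $\kappa$.
Let $\mathcal{S}_{1}$ be the set of $\kappa>0$ for which $R=\infty$ and $Q(\infty)<0$, and let $\mathcal{S}_{2}$ be the set for which $R<\infty$.
These sets are disjoint, and they are characterized by
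\begin{align}
\kappa\in\mathcal{S}_{1}&\iff|1-F(r_{1})|>2C_{2}\kappa\,r_{1}^{-1/2}\quad\text{for some }r_{1}\in[r_{h},R)\,,
\label{S1}\\
\kappa\in\mathcal{S}_{2}&\iff|1-F(r_{1})|<\tfrac15C_{1}\kappa\,r_{1}^{-5}\quad\text{for some }r_{1}\in[r_{h},R)\,.
\label{S2}
\end{align}
The implications from right to left follow by integrating Eq.~\eqref{Fprime2} outward from $r_{1}$.
For the converse, we take $r_{1}$ large in Eq.~\eqref{S1} and close to $R$ in Eq.~\eqref{S2}.

The inequalities are strict, and the solution on $[r_{h},r_{1}]$ depends continuously on $\kappa$, so both sets are open.
Taking $r_{1}=r_{h}$ shows that $\mathcal{S}_{1}$ contains all small $\kappa$ and $\mathcal{S}_{2}$ contains all large $\kappa$.
Since $(0,\infty)$ is connected, some $\kappa>0$ belongs to neither set.
For any such value, the solution exists for all $r\geq r_{h}$, and $Q\to0$ at infinity.
By Eq.~\eqref{S2}, it satisfies
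\begin{align}
\kappa\leq5r_{h}^{5}|1-F_{h}|/C_{1}\,.
\label{kappa}
\end{align}

Finally, we verify asymptotic flatness.
The second inequality in Eq.~\eqref{algebraic} gives $|F'X|\leq L\kappa/r\to0$.
Since $W$ increases and $r^{3}|Q|\leq CW$ for $r\geq2r_{h}$, integrating Eq.~\eqref{Fprime} from $r$ to infinity gives
\begin{align}
|Q|^{n-1}\leq C|1-F|\leq\frac{C}{(rW)^{1/2}}\leq\frac{C}{r^{2}|Q|^{1/2}}\,.
\end{align}
Therefore, $r^{2}|U|\leq Cr^{2}|Q|^{n}\leq C|Q|^{1/2}\to0$.
The right-hand side of Eq.~\eqref{massfn} thus tends to zero, so $r(B-1)=o(r)$ and $B\to1$.
The function $N$ is monotonic and has a limit $N_{\infty}\in[L^{-1},L]$.
Rescaling time replaces $(N,K)$ by $(N,K)/N_{\infty}$ and establishes Eq.~\eqref{AF}.
We see in the next subsection that the zeros of $B$ are isolated, so Eq.~\eqref{eom} also holds on them.

We have arrived at the existence theorem.
\textit{For every model~\eqref{model} and all data~\eqref{data}, there is a black hole with $K\neq0$ that has a horizon at $r_{h}$, on which $\gamma=\gamma_{h}$ and $Q=Q_{h}$.
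It obeys Eqs.~\eqref{tail}--\eqref{metric-tail} with $\gamma_{\infty}>0$, and its metric is not Schwarzschild.}
The decay conditions in the no-hair theorem are therefore optimal, since neither $o$ can be replaced by $O$.

\subsection{Horizon and mass}\label{Sec: mass}

On the solutions just constructed, both $F'$ and $U=\int_{0}^{Q}xf_{QQ}(x)\,dx$ have the sign $\eta$.
Equation~\eqref{thth} with $E^{\theta}{}_{\theta}=0$ and Eq.~\eqref{region} show that $\eta NH$ decreases.
Since $H=O(r^{-p})$ at infinity, we have $\eta H>0$.
The same equation and Eq.~\eqref{sys-N} give
\begin{align}
\left[N(F+H)\right]'=N\left(sBF'-rU\right)\,.
\label{Pi}
\end{align}
We also introduce the Komar-type function
\begin{align}
\mathcal{M}\equiv\frac{Fr^{2}A'}{N}=rNH-NFr(B-1)\,,
\end{align}
where Eq.~\eqref{rr} has been used.
When we differentiate the last expression by Eqs.~\eqref{massfn}, \eqref{thth}, and~\eqref{sys-N}, the terms in $F'$ cancel, leaving
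\begin{align}
\mathcal{M}'=-Nr^{2}U\,.
\label{Komar}
\end{align}
Thus $\mathcal{M}$ is strictly monotonic, $A'$ vanishes at most once, and $B$ has at most two zeros.

The combination $\mathcal{M}-r_{+}N(F+H)$ vanishes at the event horizon $r_{+}$ and tends to $2M-r_{+}$ at infinity.
Equations~\eqref{Pi} and~\eqref{Komar} therefore yield the exact mass formula
\begin{align}
r_{+}-2M=\int_{r_{+}}^{\infty}N\left[r_{+}sBF'+r(r-r_{+})U\right]dr\,.
\label{mass}
\end{align}
Its right-hand side has the sign $\eta$, so we treat the two signs separately.

\subsubsection{Case 1: $f_{QQ}>0$}

Here $H>0$, and Eq.~\eqref{rr} gives $(rA)'>0$.
Hence $r_{+}=r_{h}$ for all data~\eqref{data}, and the horizon is nondegenerate.
Equation~\eqref{mass} gives $2M<r_{h}$, so every one of these solutions violates the Penrose inequality $2M\geq r_{+}$ of GR.

To see how small the mass can be, we integrate Eq.~\eqref{massfn}:
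\begin{align}
\int_{r_{h}}^{\infty}F'X\,dr=F_{h}r_{h}-2M+\frac12\int_{r_{h}}^{\infty}r^{2}U\,dr\,.
\label{mass2}
\end{align}
In this case $L=1/F_{h}$, so Eq.~\eqref{bounds} gives $X\geq F_{h}^{2}(\gamma_{h}-r_{h})$.
We split the last integral at $2r_{h}$.
In the inner part, we use $U\leq U_{h}\equiv U(Q_{h})$.
In the outer part, we use $r^{2}/2\leq r(r-r_{h})$, $N\geq F_{h}$, and Eq.~\eqref{mass}.
The result is
\begin{align}
F_{h}^{2}(1-F_{h})(\gamma_{h}-r_{h})\leq\left(1+\frac{1}{F_{h}}\right)(r_{h}-2M)+\frac76r_{h}^{3}U_{h}\,.
\end{align}
Therefore, $M\to-\infty$ as $\gamma_{h}\to\infty$ at fixed $r_{h}$ and $Q_{h}$.

Positive masses occur as well.
Let $Q_{h}\to0$ at fixed $r_{h}$ and $\gamma_{h}$, so that $\kappa\to0$ by Eq.~\eqref{kappa}.
Since $B\geq0$, we have $X\leq\gamma-r\leq Z$, and hence $F'X\leq C\kappa/(r+W)$.
We repeat the steps in Eq.~\eqref{growth} with $W$ in place of $I$, using the lower bound in Eq.~\eqref{Fprime}.
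This gives $(r+W)^{3}\geq\kappa r^{4}/C$ for $r\geq3r_{h}$, uniformly in $Q_{h}$.
The left-hand side of Eq.~\eqref{mass2} is then $O(\kappa^{2/3})$.
Thus $F_{h}r_{h}-O(\kappa^{2/3})\leq2M<r_{h}$, and $M\to r_{h}/2$.

\subsubsection{Case 2: $f_{QQ}<0$}

Equation~\eqref{mass} now gives $2M>r_{+}$, so the mass is positive and the Penrose inequality holds strictly.
By Eq.~\eqref{Komar}, $\mathcal{M}$ increases.
If $A'(r_{h})\geq0$, then $r_{+}=r_{h}$.
Otherwise, $r_{h}$ is an inner horizon, surrounded by a nondegenerate event horizon.

The sign of $A'(r_{h})$ is that of
\begin{align}
F_{h}+H(r_{h})=F_{h}-\frac{\kappa}{\gamma_{h}}+\frac{r_{h}^{2}|U_{h}|}{2}\,.
\end{align}
By Eq.~\eqref{kappa}, this is positive for small $|Q_{h}|$, locally uniformly in $r_{h}$ and $\gamma_{h}$.
Hence $r_{h}$ is a nondegenerate event horizon for a nonempty open set of data~\eqref{data}.

\subsection{Number of parameters}

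It remains to check that all three parameters affect the metric, and not just the connection.
Suppose that $N$ and $B$ are given and that $r_{h}$ is the event horizon, which fixes $r_{h}$.
At $r=r_{h}$, the $tt$ and $\theta\theta$ equations reduce to
\begin{align}
G^{t}{}_{t}+\frac{U}{2F}=\frac{\lambda\gamma_{h}}{r_{h}^{2}}\,,\qquad
G^{\theta}{}_{\theta}+\frac{U}{2F}=-\frac{\lambda B'}{2}\,.
\label{horizon}
\end{align}
Subtracting them and eliminating $\lambda$ by Eq.~\eqref{sys-N}, we obtain
\begin{align}
\frac{N'}{N}\gamma_{h}\left(\gamma_{h}+\frac{r_{h}^{2}B'}{2}\right)=r_{h}^{2}\left(G^{t}{}_{t}-G^{\theta}{}_{\theta}\right)(\gamma_{h}-r_{h})\,.
\end{align}
Because $N'\neq0$, this is a quadratic equation for $\gamma_{h}$ whose coefficients depend only on the metric.
Each root determines $\lambda$, and then $U/F$ by Eq.~\eqref{horizon}.
This fixes $Q_{h}$, since $d(U/F)/dQ=ff_{QQ}/f_{Q}^{2}$ does not vanish on $(Q_{*},0)$.
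At most two such triples therefore share the same $N$ and $B$, and the metrics themselves depend on three parameters.

\section{Conclusions and Discussion}\label{Sec: Conclusion}

We have studied static and spherically symmetric black holes in all nonlinear analytic $f(Q)$ models that reduce to STGR at small $Q$.
For the connection~\eqref{connection}, they fall into two classes.
If the charge $K$ vanishes, regularity of the horizon forces the Schwarzschild metric.
If it does not, the hair has a universal tail whose exponent depends only on the first nonlinear power in $f$.
We have proved that the second class contains a three-parameter family in every model.
Unlike the Schwarzschild-like solutions of Ref.~\cite{WCK}, these black holes are asymptotically flat, have a finite ADM mass, and keep $f_{Q}>0$.

The tail clarifies the relation to earlier results.
In the quadratic model it is a fractional power of $r$, so it is invisible to the expansions in $1/r$ of Ref.~\cite{HPM}.
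Its amplitude scales as $|K|^{2/3}$ and $\gamma/r$ is unbounded, so an expansion about $\gamma=r$ cannot hold uniformly at large distances.
In particular, the logarithmic terms in the perturbative solutions of Ref.~\cite{DFHK} cannot be the leading asymptotic correction for a black hole with a regular horizon.
We have $N'\neq0$, in agreement with the theorem of Ref.~\cite{Bahamonde} on constant $g_{tt}g_{rr}$.
The integral no-hair argument of that work involves the flux of $F(Q^{\mu}-\tilde{Q}^{\mu})$ through a large sphere, which grows as $r^{p}$ on our solutions.
Since the regular stars of Ref.~\cite{Otoniel} have $K=0$, their exteriors do not carry this hair.

For $f=Q+\alpha Q^{2}$, the sign of $\alpha$ has a qualitative effect however small $|\alpha|$ is.
For $\alpha<0$, the constructed black holes are heavier than the Schwarzschild black hole of the same area.
For $\alpha>0$, they are lighter, and their mass is unbounded below at fixed area.
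Here $M$ is the mass measured by distant orbits.
Whether the connection adds a surface term to the Hamiltonian energy requires a separate analysis.

Several questions remain.
We have not shown that the data~\eqref{data} determine $\kappa$ uniquely, nor that they exhaust the black holes with $K\neq0$, although the no-hair theorem applies to any others.
Connections with nonzero $c$ or $k$ have not been considered.
Finally, we have not addressed stability, which deserves attention in view of the strong coupling and ghost problems of $f(Q)$ cosmology~\cite{Gomes}.
The solutions found here provide regular backgrounds with nonconstant $f_{Q}$ on which it can be studied.

\end{document}
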